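\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Oh}{\hat{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\diffh}[1]{\widehat{\mathrm{Diff}}({\mathbb C}^{#1},0)}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[A short proof of the uniform intersection theorem]
{A short proof of the uniform intersection theorem for groups of two-dimensional biholomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC class. Primary: 32H50, 37C85; Secondary: 13J10, 37F75}
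\maketitle

\section*{Abstract}
Rib\'on proved that a group $G$ of formal diffeomorphisms of the complex plane is determined by jets
of a fixed order if and only if, for all formal subschemes $V$ and $W$, the intersection
multiplicities $(\phi(V),W)$, $\phi \in G$, form a finite set. We give a short proof that uses only
textbook facts. It consists of a residue computation, Chevalley's lemma on complete local rings and an
induction on the derived length. It needs no blow-ups, no pro-algebraic closures, no classification of
Lie algebras of vector fields and no previously known case of the theorem.

\section{Introduction}
Let $G$ be a group of germs of biholomorphisms of $(\C^n,0)$ or, more generally, a subgroup of the
group $\diffh{n}$ of formal diffeomorphisms. Moving a formal subscheme $V$ by $G$ and intersecting it
with a fixed subscheme $W$ produces a function $\phi \mapsto (\phi(V),W)$ on $G$. The group has the
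\emph{uniform intersection property} (UI) if all such functions have finite range. It is
\emph{finitely determined} (FD) if, for some $k$, its elements are distinguished by their $k$-jets.
This paper is about the relation between the two properties when $n=2$.

The subject begins with a theorem of Shub and Sullivan \cite{SS}: if a point is an isolated fixed
point of every iterate of a $C^1$ map, then the corresponding fixed point indices are bounded. Such an
index is the intersection number of a graph with the diagonal. Arnold \cite{Ar} proved an analogous
bound for the intersections of a fixed submanifold with the images of another one under the iterates
of a local biholomorphism. Property (UI) was then established for the increasingly large classes
\[ \text{finitely generated abelian groups} \ \subset \ \text{finite dimensional groups}. \]
The first class is due to Seigal and Yakovenko \cite{SY}. The second consists of the subgroups of Lie
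groups with finitely many components; it was treated by Binyamini \cite{Bi} and, in terms of Zariski
closures, by Rib\'on \cite{R1}. In these works the Taylor coefficients of $\phi$, seen as functions on
the group, lie in a noetherian ring.

A finitely determined group can be infinite dimensional, and then that method does not apply. In
dimension at least $3$, (UI) may actually fail for such a group \cite[Lemma 3.2]{R2}. In the plane,
Rib\'on found the complete answer.

\begin{main}[Rib\'on \cite{R2}]
Properties (UI) and (FD) are equivalent for subgroups of $\diffh{2}$.
\end{main}

The hard implication is (FD) $\Rightarrow$ (UI). The proof in \cite{R2}, the only one we know of,
blows up along a curve, passes to the pro-algebraic closure of the group and to its Lie algebra, and
separates the finite and infinite dimensional cases. The former is settled by \cite{R1}. The latter
requires a description of the infinite dimensional nilpotent Lie algebras of formal vector fields,
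which rests on the desingularization of foliations and on theorems of Mattei--Moussu and
Cerveau--Mattei about first integrals.

We give a proof that uses none of these tools and has no such case distinction. The Main Theorem is
deduced from the following statement, in which a curve is identified with its ideal and $\mm$ is the
maximal ideal of $\C[[x,y]]$.

\begin{teo}
\label{teo:jet}
Let $G \subset \diffh{2}$ be a finitely determined group and let $\gamma$ be an irreducible formal
curve. There is an integer $N$ such that every element of $G$ preserving $\gamma + \mm^N$ preserves
$\gamma$.
\end{teo}

Here is the plan of its proof. Suppose that curves $\gamma_n \neq \gamma$ converge to $\gamma$ in the
$\mm$-adic sense.
\begin{itemize}
\item No nonzero vector field $X$ is tangent to all the $\gamma_n$ (Lemma \ref{lem:residue}). The
reason is that, for large $n$, the number $(\gamma_n,\gamma)$ would be a residue depending only on $X$
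and $\gamma$. For instance, $x \partial_x + \lambda y \partial_y$ is tangent to $y=x^n$ only if
$n=\lambda$.
\item By Chevalley's lemma, a vector field that is tangent to all the $\gamma_n$ modulo a high power
$\mm^N$ has zero $k$-jet. Hence the diffeomorphisms preserving all the $\gamma_n$ modulo $\mm^N$ have
only finitely many $k$-jets (Proposition \ref{pro:rigid}).
\item We may assume that $G$ is solvable and, by induction on the derived length, that commutators
preserve $\gamma$. Then an element that preserves $\gamma$ modulo $\mm^N$ preserves every curve in the
orbit of $\gamma$ modulo $\mm^N$. If the orbit accumulates at $\gamma$, the previous item and (FD)
leave only finitely many such elements, which is absurd.
\end{itemize}
Thus a chain condition is still used, as in \cite{SY, Bi, R1}. However, it is applied to modules of
vector fields attached to the curves, and not to a ring of functions on $G$. This is why the dimension
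of $G$ plays no role.

Several ingredients are taken from \cite{R2}, and are proved again here: the argument for the easy
implication (Lemma \ref{lem:easy}), the reduction to irreducible curves (Lemma \ref{lem:ideals}), and
the idea of passing to a solvable subgroup that almost preserves $\gamma$ and whose derived group
preserves $\gamma$. Algebraic groups of jets are a standard tool in \cite{Bi, R1, R2}. The residue
above is the index of Camacho and Sad \cite{CS}. Our contribution is Proposition \ref{pro:rigid} and
the induction that it makes possible.

\section{Notations and classical facts}
\subsection{Power series and curves}
We write $\Oh = \C[[x,y]]$, and $\langle f \rangle$ for the ideal generated by $f$. The
\emph{multiplicity} of $f \neq 0$ is the largest $m$ such that $f \in \mm^m$. An \emph{irreducible
curve} is an ideal $\langle f \rangle$ with $f$ irreducible. The \emph{intersection multiplicity} of
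two ideals is
\[ (I,J) = \dim_{\C} \Oh/(I+J) \in {\mathbb Z}_{\geq 0} \cup \{\infty\} . \]

Apart from basic commutative algebra, we use three classical facts.
\begin{enumerate}
\item[(A)] (Completeness and Krull's theorem, see \cite[\S 8]{Ma}.) A finitely generated $\Oh$-module
$M$ is $\mm$-adically complete, and $\bigcap_{j} (L + \mm^j M) = L$ for every submodule $L$.
\item[(B)] (Plane branches, see \cite[Chapters 1 and 2]{Ca}.) Let $\gamma = \langle f \rangle$ be an
irreducible curve. The homogeneous part of lowest degree of $f$ is a power of a linear form. There is
a nonzero \emph{parametrization} $\theta \in (t\C[[t]])^2$ such that
\[ (\langle g \rangle, \gamma) = \ord_t (g \circ \theta) \quad \text{for all } g \in \Oh, \]
and $g \circ \theta = 0$ exactly when $g \in \gamma$. Moreover,
$(\langle g \rangle, \langle h \rangle)$ is additive with respect to products in each argument.
\item[(C)] (See \cite{OV}.) A Zariski closed subgroup of $\mathrm{GL}(d,\C)$ is a Lie group with
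finitely many connected components. Its identity component is generated by one-parameter subgroups.
\end{enumerate}

\subsection{Diffeomorphisms and vector fields}
The group $\diffh{2}$ consists of the pairs $\phi=(a,b)$ of elements of $\mm$ with invertible linear
part, under composition. It acts on $\Oh$ by the algebra automorphisms
$g \mapsto g \circ \phi^{-1}$, and $\phi(I)$ denotes the image of an ideal $I$. We have
$\phi(\mm)=\mm$ and $(\phi(I),\phi(J))=(I,J)$. The $k$-jet $j^k \phi$ is the class of $(a,b)$ modulo
$\mm^{k+1}$; knowing it amounts to knowing the action of $\phi$ on $\Oh/\mm^{k+1}$.

A \emph{vector field} is a derivation $X = a\partial_x + b\partial_y$ with $a,b \in \Oh$. It need not
vanish at the origin. Vector fields form a free $\Oh$-module ${\mathcal D}$ of rank $2$. We say that
$X$ is \emph{tangent} to a curve $\gamma$ if $X(\gamma) \subset \gamma$.

\subsection{Chevalley's lemma}
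The next result is the version for modules of \cite[Lemma 7]{Ch}. We include the usual proof.

\begin{lem}
\label{lem:chev}
Let $M_1 \supset M_2 \supset \cdots$ be submodules of a finitely generated $\Oh$-module $M$, with
$\bigcap_n M_n = 0$. For every $k$ there is $n$ such that $M_n \subset \mm^k M$.
\end{lem}
\begin{proof}
Fix $j$. Since $M/\mm^j M$ has finite dimension, $M_n + \mm^j M$ is equal to a fixed module $L_j$ for
all large $n$. Clearly $L_j = L_{j+1} + \mm^j M$. Given $v_k \in L_k$, we can therefore choose
successively $v_{j+1} \in L_{j+1}$ with $v_{j+1} - v_j \in \mm^j M$, for $j \geq k$. The limit $v$ of
this sequence satisfies $v - v_j \in \mm^j M$. Hence $v \in L_j \subset M_n + \mm^j M$ for all
$j \geq k$ and all $n$. By (A), $v$ lies in every $M_n$, so $v=0$ and $v_k \in \mm^k M$. Thus
$L_k = \mm^k M$.
\end{proof}

\section{Uniform intersection implies finite determination}
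\begin{defi}
Let $G$ be a subgroup of $\diffh{2}$. It satisfies (UI) if the set $\{ (\phi(I),J) : \phi \in G \}$
is finite for all ideals $I,J$ of $\Oh$. It is \emph{$k$-determined} if $\Id$ is its only element with
$j^k \phi = \Id$ or, equivalently, if $j^k$ is injective on $G$. It satisfies (FD) if it is
$k$-determined for some $k \geq 1$.
\end{defi}

\begin{lem}
\label{lem:easy}
Suppose that $\{ (\phi(\gamma),\gamma) : \phi \in G \}$ is finite for every irreducible curve
$\gamma$. Then $G$ satisfies (FD). In particular, (UI) implies (FD).
\end{lem}
\begin{proof}
Otherwise there are $\phi_n \in G \setminus \{\Id\}$ with $j^n \phi_n = \Id$. Let
$\gamma = \langle f \rangle$ be an irreducible curve. Since
$f \circ \phi_n^{-1} - f \in \mm^{n+1}$, fact (B) gives $(\phi_n(\gamma),\gamma) > n$. For large $n$
this multiplicity must be infinite, that is, $\phi_n(\gamma)=\gamma$.

As $\C$ is uncountable, some $\phi_n=(a,b)$ preserves both $\langle y-cx \rangle$ and
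$\langle y-cx^2 \rangle$ for infinitely many $c \in \C$. For these $c$ and for $d \in \{1,2\}$, the
series $y-cx^d$ divides $b-ca^d$, and so it divides
\[ x^d b - y a^d = x^d (b-ca^d) - a^d (y-cx^d). \]
A series with infinitely many non-associated prime factors is zero. Hence $xb=ya$ and $x^2 b = ya^2$.
It follows that $a=x$ and $b=y$, a contradiction.
\end{proof}

\section{Intersection multiplicities of curves}
We first reduce (UI) to a property of irreducible curves, and then translate high intersection
multiplicity into a congruence of ideals.

\begin{lem}
\label{lem:ideals}
Suppose that $\{ (\phi(\alpha),\beta) : \phi \in G \}$ is finite for all irreducible curves
$\alpha,\beta$. Then $G$ satisfies (UI).
\end{lem}
\begin{proof}
If $I$ or $J$ is zero, $(\phi(I),J)$ does not depend on $\phi$. Otherwise, extracting greatest common
divisors, write $I = g I_0$ and $J = f J_0$, where neither $I_0$ nor $J_0$ lies in a prime ideal other
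than $\mm$. Then $\mm^r \subset I_0 \cap J_0$ for some $r$. Let $\alpha_i$ and $\beta_j$ be the curves
defined by the irreducible factors of $g$ and $f$, listed with repetitions.

Suppose $(\phi(I),J) < \infty$. The ideal $K = \phi(\langle g \rangle) + \langle f \rangle$ contains
$\phi(I)+J$, so its codimension $d$ is finite. By (B), $d = \sum_{i,j} (\phi(\alpha_i),\beta_j)$. All
the terms are finite, so $d \leq d_0$ for a constant $d_0$ independent of $\phi$. Nakayama's lemma
gives $\mm^d \subset K$, whence
\[ \mm^{d_0+r} \subset \mm^r K \subset \phi(I)+J . \]
Therefore $(\phi(I),J) \leq \dim_{\C} \Oh/\mm^{d_0+r}$.
\end{proof}

\begin{lem}
\label{lem:contact}
Let $\gamma$ be an irreducible curve and $N \geq 1$. There is a constant $c$ such that every
irreducible curve $\alpha$ with $(\alpha,\gamma) \geq c$ satisfies $\alpha \subset \gamma + \mm^N$.
\end{lem}
\begin{proof}
Let $\theta$ parametrize $\gamma$. Apply Lemma \ref{lem:chev} to $M = \Oh/\gamma$ and
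$M_n = \{ g + \gamma : \ord_t (g \circ \theta) \geq n \}$.
\end{proof}

\section{Vector fields tangent to a sequence of curves}
\begin{defi}
Let $\gamma$ be an irreducible curve. A sequence $(\gamma_n)_{n \geq 1}$ of irreducible curves
\emph{approximates} $\gamma$ if $\gamma_n \neq \gamma$ and $\gamma_n + \mm^n = \gamma + \mm^n$ for
every $n$.
\end{defi}

The following lemma will not surprise a reader familiar with Seidenberg's reduction of singularities
\cite{Se}. The point is that it has a direct proof.

\begin{lem}
\label{lem:residue}
If $(\gamma_n)$ approximates $\gamma$, no nonzero vector field is tangent to all the $\gamma_n$.
\end{lem}
\begin{proof}
Let $\gamma = \langle f \rangle$, let $m$ be the multiplicity of $f$, and let $\theta$ parametrize
$\gamma$. We only consider $n>m$. Choose $f_n \in \gamma_n$ with $f_n - f \in \mm^n$. Then $f_n$ has
multiplicity $m$, and it generates $\gamma_n$ because $\gamma_n \subset \mm^m$. Since
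$\gamma_n \neq \gamma$, the series $f$ does not divide $f_n$. Hence
\begin{equation}
\label{equ:large}
n \leq \ord_t ((f_n - f) \circ \theta) = \ord_t (f_n \circ \theta) < \infty .
\end{equation}

Suppose that $X = a\partial_x + b\partial_y \neq 0$ satisfies $X(f_n) = h_n f_n$, with
$h_n \in \Oh$, for all $n>m$. If $f$ divides $a$ and $b$, then it divides $h_n$, and $X/f$ has the
same property as $X$. After finitely many divisions we may assume that
$X \circ \theta := (a \circ \theta, b \circ \theta)$ is not zero.

We have $X(f) = h_n f_n - X(f_n - f) \in \gamma + \mm^{n-1}$ for all $n>m$. By (A), $X(f)=hf$ for some
$h \in \Oh$. Then
\[ (h_n - h) f_n = X(f_n - f) - h (f_n - f) \in \mm^{n-1}, \]
and so
\begin{equation}
\label{equ:cofactor}
h_n - h \in \mm^{n-1-m} .
\end{equation}

One of the partial derivatives of $f$ has multiplicity $m-1$, so it is not in $\gamma$. Thus
$(\partial_x f \circ \theta, \partial_y f \circ \theta)$ is a nonzero linear form on $\C((t))^2$. It
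kills the nonzero vectors $\theta'$ and $X \circ \theta$, because $f \circ \theta = 0$ and
$X(f) \circ \theta = 0$. Hence $X \circ \theta = \xi \theta'$ for some nonzero $\xi \in \C((t))$.
Substituting $\theta$ in $X(f_n) = h_n f_n$, we obtain
\[ \frac{(f_n \circ \theta)'}{f_n \circ \theta} = \frac{h_n \circ \theta}{\xi} . \]
By (\ref{equ:cofactor}), $((h_n - h) \circ \theta)/\xi$ has no pole when $n$ is large. Taking residues
gives
\begin{equation}
\label{equ:res}
\ord_t (f_n \circ \theta) = \Res_{t=0} \frac{h \circ \theta}{\xi}
\end{equation}
for all large $n$. The right hand side does not depend on $n$, which contradicts (\ref{equ:large}).
\end{proof}

\begin{rem}
For $f=y$ the residue in (\ref{equ:res}) is $\Res_{x=0} h(x,0)/a(x,0)$, the Camacho--Sad index of $X$
along $\gamma$ \cite{CS}.
\end{rem}

\section{Diffeomorphisms preserving jets of curves}
We now pass from vector fields to diffeomorphisms, and from exact invariance to invariance modulo a
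power of $\mm$.

\begin{pro}
\label{pro:rigid}
Let $(\gamma_n)$ approximate $\gamma$ and let $k \geq 1$. There is $N$ such that the elements
$\psi \in \diffh{2}$ satisfying
\begin{equation}
\label{equ:pres}
\psi(\gamma_n + \mm^N) = \gamma_n + \mm^N \quad \text{for all } n \geq 1
\end{equation}
have only finitely many distinct $k$-jets.
\end{pro}
\begin{proof}
The sets
\[ {\mathcal D}_j = \{ X \in {\mathcal D} : X(\gamma_n) \subset \gamma_n + \mm^j
\text{ for all } n \geq 1 \} \]
form a decreasing sequence of submodules of ${\mathcal D}$. Their intersection is zero, by (A) and
Lemma \ref{lem:residue}. By Lemma \ref{lem:chev}, there is $N>k$ such that
${\mathcal D}_N \subset \mm^{k+1} {\mathcal D}$.

Let $A = \Oh/\mm^N$, and let $S$ be the group of automorphisms of the $\C$-algebra $A$ that preserve
the image of every $\gamma_n$. It is Zariski closed in $\mathrm{GL}(A)$. Its elements preserve the
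maximal ideal $\mm A$, so $S$ acts on $A/\mm^{k+1}A = \Oh/\mm^{k+1}$.

Consider a one-parameter subgroup $s \mapsto \exp(sD)$ of $S$. Differentiating at $s=0$, we see that
$D$ is a derivation of $A$ that preserves $\mm A$ and the image of every $\gamma_n$. Lift $D(x)$ and
$D(y)$ to $a,b \in \mm$. The vector field $X = a\partial_x + b\partial_y$ preserves $\mm^N$ and
induces $D$ on $A$, so $X \in {\mathcal D}_N$. Hence $a,b \in \mm^{k+1}$. It follows that
$D(A) \subset \mm^{k+1} A$, and $\exp(sD)$ acts trivially on $\Oh/\mm^{k+1}$.

By (C), the identity component of $S$ acts trivially on $\Oh/\mm^{k+1}$, and $S$ induces only finitely
many automorphisms of this algebra. Every $\psi$ satisfying (\ref{equ:pres}) induces an element of
$S$, so the proof is complete.
\end{proof}

\section{Proof of the Main Theorem}
Fix an irreducible curve $\gamma$. For a subgroup $G$ of $\diffh{2}$, put
\[ G[n] = \{ \phi \in G : \phi(\gamma + \mm^n) = \gamma + \mm^n \} . \]
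These subgroups decrease with $n$. By (A), an element lying in all of them preserves $\gamma$. Theorem
\ref{teo:jet} says that if $G$ satisfies (FD), then some $G[n]$ preserves $\gamma$. We prove this first
for solvable groups, and then reduce the general case to that one. We write $G'$ for the derived group
and $G^{(j)}$ for the terms of the derived series.

\begin{pro}
\label{pro:solvable}
If $G$ is solvable and $k$-determined, then $G[n]$ preserves $\gamma$ for some $n$.
\end{pro}
\begin{proof}
We use induction on the derived length, the case of the trivial group being clear. By the induction
hypothesis, $(G')[p]$ preserves $\gamma$ for some $p$. Let $H = G[p]$. Then $H' \subset (G')[p]$, so
$H'$ preserves $\gamma$ and
\begin{equation}
\label{equ:comm}
\psi(\phi(\gamma)) = \phi(\psi(\gamma)) \quad \text{for all } \phi,\psi \in H .
\end{equation}

Suppose that no $G[n]$ preserves $\gamma$. For each $n$ choose $\phi_n \in H[n] = G[\max(n,p)]$ such
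that $\gamma_n := \phi_n(\gamma) \neq \gamma$. The sequence $(\gamma_n)$ approximates $\gamma$. Let
$N$ be given by Proposition \ref{pro:rigid}. For $\psi \in H[N]$ and every $n$, equation
(\ref{equ:comm}) yields
\[ \psi(\gamma_n + \mm^N) = \phi_n(\psi(\gamma + \mm^N)) = \phi_n(\gamma + \mm^N)
= \gamma_n + \mm^N . \]
So $H[N]$ has finitely many $k$-jets. Being $k$-determined, it is a finite group. It contains $\phi_n$
for all $n \geq N$, so some element is equal to $\phi_n$ for infinitely many $n$. That element lies in
every $G[n]$ and does not preserve $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:jet}]
Let $G$ be $k$-determined, let $\gamma = \langle f \rangle$, and let $m$ be the multiplicity of $f$.
By Proposition \ref{pro:solvable}, it suffices to show that $H = G[m+1]$ is solvable.

By (B), the lowest degree part of $f$ is $\ell^m$ for a linear form $\ell$. The linear parts of the
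elements of $H$ preserve $\ell^m$ up to a scalar, so they preserve the line $\ell=0$. Thus they lie in
a triangular subgroup of $\mathrm{GL}(2,\C)$, whose second derived group is trivial. Let $T_j$ be the
group of formal diffeomorphisms whose $j$-jet is $\Id$. We have just seen that
$H^{(2)} \subset T_1$. For $j \geq 1$, the terms of degree $j+1$ add up when two elements of $T_j$ are
composed, so $T_j' \subset T_{j+1}$. Therefore $H^{(k+1)} \subset T_k \cap G = \{\Id\}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
One implication is Lemma \ref{lem:easy}. For the other, let $G$ satisfy (FD) and suppose that (UI)
fails. By Lemma \ref{lem:ideals}, there are irreducible curves $\alpha,\beta$ and elements
$\phi_n \in G$ such that the numbers
\[ (\phi_n(\alpha),\beta) = (\phi_n^{-1}(\beta),\alpha) \]
are finite and strictly increasing. Let $N$ be given by Theorem \ref{teo:jet} for the curve $\alpha$.
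Lemma \ref{lem:contact}, applied to $\beta$ and to $\alpha$, shows that for large $n$
\[ \phi_n(\alpha) \subset \beta + \mm^N \quad \text{and} \quad
\phi_n^{-1}(\beta) \subset \alpha + \mm^N . \]
Together these inclusions give $\phi_n(\alpha + \mm^N) = \beta + \mm^N$. Hence, for large $n$, the
element $\phi_{n+1}^{-1} \circ \phi_n$ preserves $\alpha + \mm^N$, and so it preserves $\alpha$. Then
$\phi_n(\alpha) = \phi_{n+1}(\alpha)$, which contradicts the strict growth of
$(\phi_n(\alpha),\beta)$.
\end{proof}

\begin{rem}
By Lemma \ref{lem:easy} and the Main Theorem, (FD) is also equivalent to the finiteness of
$\{ (\phi(\gamma),\gamma) : \phi \in G \}$ for every irreducible curve $\gamma$. This is the
characterization of (FD) by discreteness of the orbits of curves given in \cite[Theorem 1.2]{R2}.
\end{rem}

\begin{rem}
Lemma \ref{lem:residue} has no analogue for curves in $(\C^3,0)$. The curves
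$\{ x_1 = 0, \ x_2 = -x_3^{n} \}$ accumulate at the $x_3$-axis, and $x_1 \partial_{x_2}$ vanishes on
all of them. These are the curves that occur in Rib\'on's three-dimensional counterexample
\cite[Lemma 3.2]{R2}.
\end{rem}

\end{document}
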